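\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\p{\mathbb P}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\oo{\mathcal O}
\def\I{\mathcal I}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\L{\mathcal L}
\def\m{\mathfrak m}
\def\bI{\mathbf I}
\def\X{\mathbf X}
\def\Y{\mathbf Y}
\def\D{\mathbf D}
\def\ot{\otimes}
\def\fl{\longrightarrow}
\newcommand{\st}[1]{\par\medskip\noindent\textsc{#1.} --- }
\newcommand{\dm}{\par\smallskip\textit{Proof}: }

\begin{document}

\centerline{\Large\bf The boundary of $\bI_3$ and the Gruson--Trautmann conjecture}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

We work over $\C$. Let $\bI_n$ be the moduli space of instantons of degree $n$, that is, of stable rank 2 bundles $E$ on $\p^3$ with $c_1=0$, $c_2=n$ and $H^1E(-2)=0$. Let $\overline\bI_n$ be its closure in the moduli space of semistable sheaves. The boundary of $\bI_n$ is $\overline\bI_n\setminus\bI_n$. We write $E''$ for the bidual of a sheaf $E$.

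The boundary is known for $n\le2$, see \cite{NT}. The variety $\bI_3$ is irreducible of dimension 21 \cite{ES} and affine \cite{CO}, so every component of its boundary has dimension 20. L.~Gruson and G.~Trautmann conjectured that there are eight components (see \cite[Remarque 7]{P1}). On four of them the general sheaf $E$ should have a locally free bidual and be singular along a line, a conic, a twisted cubic or a plane cubic. On the other four it should be singular at one point, with $c_3(E'')=2,4,6$ or $8$.

The line and the twisted cubic are due to L.~Gruson and M.~Skiti \cite{GS}. The main theorem of N.~Perrin \cite{P1} gives the conic and the case $c_3=2$. Perrin also announces components for the plane cubic, for $c_3=4$ and for $c_3=8$, and he expresses doubt about $c_3=6$. M.~Jardim, D.~Markushevich and A.~Tikhomirov extended the components attached to rational curves to all degrees \cite{JMT1}. In \cite[Remark 30]{JMT2} they record what was left of the conjecture: existence and uniqueness for $c_3=4,6,8$, and the absence of other components. Local constraints on limits of bundles are obtained in \cite{P2} and \cite{C}.

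We show that the conjecture is false, and we determine all the components whose general sheaf has isolated singularities.

\st{Theorem} \textit{(i) The boundary of $\bI_3$ has exactly five components whose general sheaf $E$ has finite singular locus. On each of them, $E$ is singular at a single point $P$, with ideal $\m$, and}
$$\begin{array}{c|ccccc}
 & \D_2 & \D_4 & \D_8^0 & \D_8^1 & \D_8^2\\ \hline
c_3(E'') & 2&4&8&8&8\\
E''/E & \oo_P & \oo_P^{\oplus2} & {\rm Hom}_\C(\oo/\m^2,\C) & \oo_{Z_1}\oplus\oo_{Z_2} & \oo/\m^2
\end{array}$$
\textit{where $Z_1$ and $Z_2$ are subschemes of length 2 supported at $P$.}

\textit{(ii) There is no component whose general sheaf has $c_3(E'')=6$. There are exactly three with $c_3(E'')=8$.}

\textit{(iii) Each of the following is the general sheaf of a component:}
\begin{itemize}
\item[\textit{(a)}] \textit{the kernel of a surjection $F\to\oo_\Sigma(2)$, where $F$ is reflexive with Chern classes $(0,2,2)$ and $\Sigma$ is the line through its two singular points;}
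\item[\textit{(b)}] \textit{the kernel of a surjection $F\to\oo_\Sigma(2)$, where $F$ is reflexive with Chern classes $(0,1,2)$ and $\Sigma$ is a smooth conic through its two singular points;}
\item[\textit{(c)}] \textit{the kernel of a surjection $\I_L\oplus\I_L\to\oo_L(3)$, where $L$ is a line.}
\end{itemize}
\textit{In all, the boundary of $\bI_3$ has at least twelve components.}

\medskip
Thus one of the eight predicted components does not exist, and there are at least five that were not predicted. The component $\D_2$ is the one called $\partial\bI_3^2$ in \cite{P1}. We do not classify the components whose general sheaf is singular along a curve, and we do not claim that twelve is the exact total.

In Section 1 we obtain the boundary sheaves with isolated singularities from degenerate self-dual monads, which we sort by their corank at a point. Coranks 1 and 2 are treated in Section 2, where a bound on the possible limits excludes $c_3=6$. In corank 3 the bidual is a cone over a plane bundle (Section 3). There we use deformation by homothety, an idea mentioned in \cite{P1}; smoothings of modified cones also appear in \cite{C}. The two additional components arise when the instanton tends to a 't~Hooft bundle at the same speed as the ratio of the homothety tends to zero. Section 4 proves (iii).

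\section{Monads and limits of instantons}

\subsection*{Self-dual complexes}

Let $H$, $V$, $W$ be vector spaces of dimensions 3, 4, 8, and let $\omega$ be a symplectic form on $W$. We view $\p^3$ as the space of lines in $V$ and write $\G$ for its Grassmannian of lines. Let $\X\subset{\rm Hom}(H\ot V,W)$ be the scheme of maps $a$ such that $a(H\ot v)$ is isotropic for all $v$. It is defined by 30 equations, so its components have dimension at least 66. A point $a\in\X$ gives a complex
$$H\ot\oo(-1)\stackrel{a}{\fl}W\ot\oo\stackrel{a^*}{\fl}H^*\ot\oo(1).$$
Put $K_a=\ker a^*$, $F_a=K_a/{\rm im}\,a$ and $T_a={\rm coker}\,a^*$. The pull-back of $\omega$ by $a$ is an element $A$ of $S^2H^*\ot\Lambda^2V^*$, that is, a symmetric $3\times3$ matrix of linear forms on $\Lambda^2V$.

We use two classical facts \cite{OSS}. First, $a\mapsto F_a$ identifies $\bI_3$ with the set of orbits of $GL(H)\times Sp(W)$ for which $T_a=0$. This group has dimension 45. Second, $\det A$ is nonzero at $L\in\G$ if and only if $L$ avoids the support of $T_a$ and $F_a|_L$ is trivial. We call $a$ \textit{admissible} if such a line exists. In that case the first map of the complex is injective, and $F_a$ is torsion free and $\mu$-semistable.

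\st{Lemma 1} \textit{(i) If $A$ is semistable for $SL(H)$, then $\det A$ does not vanish identically on $\G$.}

\textit{(ii) If the cubic form $\det A$ is nonzero and reduced, then $A$ is stable. Only finitely many stable $GL(H)$-orbits give the same zero set in $\G$.}

\dm (i) By Bertini's theorem, a linear system of singular conics has a fixed singular point or a fixed line, and in both cases it is unstable. So $\det A$ is a nonzero cubic form on $\Lambda^2V$. Suppose that the Pl\"ucker quadric divides it. The generic symmetric determinant is irreducible, so $A:\Lambda^2V\to S^2H^*$ has a kernel. Then $\det A$ and its factors define cones, whereas the Pl\"ucker quadric is smooth.

(ii) If $A$ is not stable, it degenerates to some $A'$ which is fixed by a nontrivial one-parameter subgroup and has the same determinant. As $\det A'\ne0$, the weights on $H$ are $(n,0,-n)$. So $A'$ is antidiagonal and its determinant has a square factor. Finally, by (i), the determinant defines a morphism from the projective quotient to $|\oo_\G(3)|$. It pulls $\oo(1)$ back to an ample bundle, so it is finite.

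\subsection*{Link with the boundary}

An \textit{arc centred at $a$} is a point $a(t)$ of $\X$ over $\C[[t]]$ whose generic fibre is an instanton and whose special fibre $a$ is admissible. Let $\E$ be the middle cohomology of its complex and $\T$ the cokernel. Multiplication by $t$ shows that $\E$ is flat, that $T_a=\T/t\T$, and that the \textit{limit} $E=\E/t\E$ fits into
\begin{equation}\label{lim}
0\fl E\fl F_a\fl\ker(t:\T\to\T)\fl0 .
\end{equation}
A power of $t$ kills $\T$. Hence $F_a/E$ and $T_a$ have the same support, and the same length if this support is finite.

Let $\X^0$ be the open set of admissible $a$ such that $T_a$ has finite length and $H\ot V\to W$ is onto. The last condition means that $H^0F_a=0$. For $a\in\X^0$ the sheaf $F_a$ is locally free off a finite set, at whose points it has depth at least 2. It is therefore reflexive and stable, with $c_3(F_a)=2\,{\rm length}(T_a)$.

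We need two results on rank 2 reflexive sheaves with $c_1=0$. One has $c_3\le c_2^2-c_2+2$ in the stable case and $c_3\le c_2^2+c_2$ in the $\mu$-semistable case \cite[Theorem 8.2]{Ha2}. In particular ${\rm length}(T_a)\le4$ on $\X^0$. Also, a stable sheaf other than a null correlation bundle remains stable on a general plane (Barth's theorem, see \cite{Ba} and \cite[\S3]{Ha2}).

\st{Proposition 1} \textit{Every $E\in\overline\bI_3$ with finite singular locus is the limit of an arc centred in $\X^0$.}

\dm As observed in \cite{JMT2}, $E$ is $\mu$-stable: a section of $E''$ would give a destabilizing subsheaf $\I_Z\subset E$ with $Z$ finite. Choose a family of instantons over $\C((t))$ tending to $E$. We allow finite extensions of this field. The family comes from a point $a(t)$ of $\X$. By semistable reduction we can act by $GL(H)$ so that $A(t)$ is integral and $A(0)$ is semistable. The form $\omega$ is integral on the lattice spanned by $a(t)(H\ot V)$, so this lattice lies in a self-dual one. After acting by $Sp(W)$, the map $a(t)$ is integral. By Lemma 1 it is an arc.

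Its limit $E'$ is $\mu$-semistable, and by semicontinuity there is a nonzero map $E\to E'$. This map is injective because $E$ is $\mu$-stable, and bijective because the Hilbert polynomials agree. By (\ref{lim}) we have $E\subset F_a\subset E''$, so $a\in\X^0$.

\medskip
Let $\Gamma\subset\X^0\times\overline\bI_3$ be the closure of the graph of $a\mapsto F_a$ over the instantons. It is irreducible, and its fibre $\Gamma_a$ is the set of limits of arcs centred at $a$. Each such limit is reached by an arc whose generic point lies in any prescribed dense open subset of $\bI_3$.

\subsection*{The strata of $\X^0$}

Write $V=V_0\oplus\C p$. Let $\Pi$ be the plane of $V_0$ and $P$ the point of $p$. An element $a$ is given by its restriction $\alpha$ to $H\ot V_0$ and by the vectors $e_i=a(h_i\ot p)$, where $(h_i)$ is a basis of $H$. The equations of $\X$ are the isotropy conditions on $\alpha$, together with
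\begin{equation}\label{eq}
\omega(e_i,\alpha(h_j\ot v))=\omega(e_j,\alpha(h_i\ot v))\quad(v\in V_0),\qquad\omega(e_i,e_j)=0 .
\end{equation}

Let $\Y$ be the set of those $\alpha$ which are the monad of a stable bundle $G$ on $\Pi$. This means that $\alpha$ is onto and that its kernel is spanned by a tensor $\kappa$ of rank at least 2. Thus $\Y$ is an $Sp(W)$-bundle over an open subset of $S^2H^*\ot\Lambda^2V_0^*$. It is irreducible of dimension 54. For $a\in\X^0$ and $\Pi$ general we have $\alpha\in\Y$. Since $G$ is simple, all orbits in $\X^0$ have dimension 45.

Let $\X_r\subset\X^0$ be the locus where $a(H_r\ot p)=0$ for some point $P$ and some subspace $H_r\subset H$ of dimension $r$.

\st{Proposition 2} \textit{We have $\dim\X_1\le65$ and $\dim\X_2\le61$. In each case at most one component has this dimension.}

\dm Consider the quadruples $(a,\Pi,P,H_r)$ with $\alpha\in\Y$. They cover $\X_r$ with fibres of dimension at least 3. For $r=1,2$ the data $(\alpha,\Pi,P,H_r)$ form an irreducible base of dimension 62. It remains to solve (\ref{eq}) over this base.

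Let $H_2=\langle h_1,h_2\rangle$. The only condition is $e_3\perp\alpha(H_2\ot V_0)$. The solutions form a space of dimension 2, unless $\kappa\in H_2\ot V_0$, in which case the dimension is 3. For a given $\alpha$ this happens for at most one $H_2$, hence in codimension at least 2. The assertion on $\X_2$ follows.

Let $H_1=\C h_3$. Give $W\oplus W$ the quadratic form $q(e_1,e_2)=\omega(e_1,e_2)$. Let $\Lambda$ be the image of the map
$$V_0^{\oplus3}\to W\oplus W,\qquad(u,u',v)\mapsto\bigl(\alpha(h_3\ot u+h_1\ot v),\ \alpha(h_3\ot u'+h_2\ot v)\bigr).$$
This map is injective because $\kappa$ has rank at least 2. The solutions of (\ref{eq}) are the zeros of $q$ in $\Lambda^\perp$, which has dimension 7. On $\Lambda$ we have
$$q=A_{33}(u,u')+A_{32}(u,v)+A_{13}(v,u').$$
If these three 2-forms are independent, then in suitable coordinates
$$q=u_1u'_2-u_2u'_1+u_2v_3-u_3v_2+v_3u'_1-v_1u'_3 .$$
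This form is nondegenerate, hence so is $q|_{\Lambda^\perp}$. On the other hand, if $q|_{\Lambda^\perp}=0$, then $q|_\Lambda$ has rank 2. This forces $A_{33}=0$, a condition of codimension 3. The solutions therefore form an irreducible hypersurface, of dimension 68, in a vector bundle of rank 7.

\subsection*{Extending a plane bundle}

The next lemma is the usual construction of 't~Hooft bundles \cite{Ha1}.

\st{Lemma 2} \textit{Let $G$ be a stable rank 2 bundle on $\Pi$ with $c_1=0$ and $c_2=n\in\{2,3\}$.}

\textit{(i) Suppose that $s\in H^0G(1)$ vanishes on a set $Z$ of $n+1$ distinct points. Let $Y$ be a union of disjoint lines with $Y\cap\Pi=Z$. Then $(G,s)$ extends to an instanton $E'$ with a section of $E'(1)$ vanishing on $Y$.}

\textit{(ii) If $G(1)$ is globally generated, a general pencil in $H^0G(1)$ is the restriction of $H^0E'(1)$ for such an $E'$.}

\dm (i) Restriction identifies ${\rm Ext}^1(\I_Y(2),\oo)=H^0\oo_Y$ with ${\rm Ext}^1(\I_Z(2),\oo_\Pi)=H^0\oo_Z$. On both sides the locally free extensions are the nowhere vanishing classes.

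(ii) For general $s,s'$ the conic $s\wedge s'=0$ is smooth and $Z$ is reduced. Choose a smooth quadric cutting out this conic, and take for $Y$ the lines of one ruling through $Z$.

\section{The families $\D_2$ and $\D_4$}

\subsection*{The possible limits}

\st{Proposition 3} \textit{If $a\in\X_1\setminus\X_2$, then $\Gamma_a$ has at most one point. If $a\in\X_2\setminus\X_3$, there are subsheaves $F^-\subset F^+\subset F_a$ with ${\rm length}(F^+/F^-)\le4$ such that $F^-\subset E\subset F^+$ for every $E\in\Gamma_a$.}

\dm Take an arc centred at $a$ and a point $P$ at which $a$ has a kernel $H_r$ of dimension $r\geq1$. We work over the completed local ring $R=\C[[x,y,z,t]]$. The columns of $a(t)$ indexed by a fixed complement of $H_r$ span an isotropic direct summand $\mathcal J$ of $W\ot R$. Put $\W=\mathcal J^\perp/\mathcal J$. The complex is equivalent to
$$R^r\fl\W\fl R^r,$$
where $\W$ is symplectic of rank $2r+2$. The reduction of this complex modulo $t$ depends only on $a$. Let $a_1,\dots,a_r\in\W$ be its columns, and let $\iota_i$ denote contraction with $\omega(a_i,\cdot)$. The cokernel $\T$ has finite length.

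If $r=1$, the four entries of $\iota_1$ form a regular sequence. So $\ker\iota_1=\iota_1(\Lambda^2\W)$, and $E$ is determined by $a$ near $P$. This proves the first assertion.

At most one point has $r=2$. Otherwise two kernels would meet, and $T_a$ would be nonzero along a line. It remains to study this point.

On the punctured spectrum $\Omega$ of $R$, the module $\mathcal A=\langle a_1,a_2\rangle$ is an isotropic subbundle of $\W$, and $\E=\mathcal A^\perp/\mathcal A$. Let $\pi\in\Lambda^2\W$ be the bivector of $\omega$, normalized by $\iota_i\pi=a_i$. Consider the subbundles of $\Lambda^2\W$ on $\Omega$ given by
$$\mathcal B=\{\beta:\iota_2\beta\in\mathcal A\},\qquad\mathcal B'=(\mathcal A\wedge\W)\oplus\oo_\Omega\pi .$$
They have ranks 12 and 10. The map $\iota_1$ sends $\mathcal B$ onto $\mathcal A^\perp$. Indeed, a local section $k$ of $\mathcal A^\perp$ equals $\iota_1(u\wedge k)$, where $\iota_1u=1$ and $\iota_2u=0$. Moreover $\mathcal B'\subset\mathcal B$ and $\iota_1\mathcal B'\subset\mathcal A$. Comparing ranks, we get exact sequences on $\Omega$:
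$$0\to\mathcal B'\to\mathcal B\stackrel{\iota_1}{\fl}\E\to0,\qquad
0\to S^2\mathcal A\to\mathcal A\ot\W\to\mathcal A\wedge\W\to0 .$$
Since $R$ has depth 4, we have $H^1\oo_\Omega=H^2\oo_\Omega=0$, and so $H^1\mathcal B'=0$. Every element of $\E$ is therefore the class of $\iota_1\beta$ for some $\beta\in\Lambda^2\W$ with $\iota_2\beta\in\mathcal A$. After subtracting a multiple of $\pi$, we may assume that $\iota_2\beta\in Ra_1$.

Now reduce modulo $t$. Put $\overline R=R/tR$, with maximal ideal $\m$, and $\overline\W=\W/t\W$. Set
$$B^+=\{\beta\in\Lambda^2\overline\W:\iota_2\beta\in\overline Ra_1\},\qquad
B^-=\iota_2(\Lambda^3\overline\W)+a_1\wedge\overline\W\ \subset B^+ .$$
Let $F^\pm$ be the images of $\iota_1B^\pm$ in $F_a$. We have just seen that $E\subset F^+$. We also have $F^-\subset E$, since the expressions defining $B^-$ lift to $R$.

We claim that $H_2$ has a basis, depending only on $a$, for which $\iota_2(\overline\W)=\m$. Choose $\Pi$ with $\alpha\in\Y$, and let $e$ span $a(H\ot p)$. The linear part of the column attached to $h\in H_2$ is the map $v\mapsto\alpha(h\ot v)\in e^\perp/e$. The pencil $\alpha^{-1}(\C e)$ contains $\kappa$, so it contains at most two decomposable tensors up to scalars. Hence this linear part is injective for general $h$, which proves the claim.

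Thus $\iota_2=(x,y,z,0,0,0)$ in a suitable basis of $\overline\W$, and its second Koszul homology is $\Lambda^2\C^3$. The kernel of $\iota_2:B^+/B^-\to\overline Ra_1/\m a_1$ is a quotient of this homology. So $B^+/B^-$ has length at most $3+1$.

\st{Corollary 1} \textit{For $r=1$ and for $r=2$, at most one boundary component has its general sheaf in a fibre $\Gamma_a$ with $a\in\X_r\setminus\X_{r+1}$.}

\dm Orbits have dimension 45, so such a component is dominated by a subvariety of $\Gamma$ of dimension at least 65. For $r=1$, Propositions 2 and 3 show that there is at most one such subvariety. For $r=2$, the sheaves of $\Gamma_a$ correspond to subspaces of a vector space of dimension at most 4. So $\dim\Gamma_a\le4$, and $\Gamma_a$ has at most one component of dimension 4. We conclude again by Proposition 2.

\medskip
By \cite{P1}, there is a boundary component whose general sheaf is singular at one point and has $c_3(E'')=2$. It is the component for $r=1$, and we call it $\D_2$.

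\subsection*{A component with $c_3=4$}

\st{Proposition 4} \textit{The component for $r=2$ exists. Its general sheaf is singular at one point $P$ and satisfies $E''/E=\oo_P^{\oplus2}$. We call it $\D_4$.}

\dm Let $\alpha\in\Y$ be general and $H_2=\langle h_1,h_2\rangle$. Then $W'=\alpha(H_2\ot V_0)$ is symplectic of dimension 6. The restriction of $\alpha$ to $H_2\ot V_0$ is the monad of a stable bundle $G'$ on $\Pi$ with $c_2=2$. We have $H^0G'=H^1G'=0$, so $G'(1)$ is globally generated and $h^0G'(1)=4$.

Only finitely many points $h\ot v$ of $\p^2\times\p^2$ satisfy $\alpha(h\ot v)\perp W'$, because this imposes four independent linear conditions on $A$. Choose a basis $e,f$ of $W'^\perp$ such that $e$ is not of the form $\alpha(h\ot v)$. Define $a$ by $(e_1,e_2,e_3)=(0,0,e)$. Then $T_a$ is supported at $P$. As in Proposition 2, these elements $a$ form a set of dimension 61.

Take a general pencil in $H^0G'(1)$, and let $E'$ be given by Lemma 2. Its monad extends that of $G'$ by two vectors $e'_1,e'_2\in W'$. We solve (\ref{eq}) in the form
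$$e_i=te'_i+t^2\mu_if\quad(i=1,2),\qquad e_3=e+u,\quad u\in W'[[t]].$$
The equations for the pair $(1,2)$ hold automatically. The linear equations for the pairs $(i,3)$ determine $u$ as a linear function of $(e_1,e_2)$. The two equations $t^{-2}\omega(e_i,e_3)=0$ are then affine in $(\mu_1,\mu_2)$, with matrix congruent to $\omega(f,e)\,{\rm Id}$ modulo $t$. So they have a solution in $\C[[t]]$.

Consider the complex $R^2\to\W\to R^2$ at $P$. Its linear part in $x,y,z,t$ is the monad of $E'$. Hence $\T$ has finite length, and we have an arc. Modulo $t$ the second map has image $\m\oplus\m$, so $T_a=\oo_P^{\oplus2}$. Taking linear parts gives a map $(F_a)_P\to H^0G'(1)$. It is onto, because an error in $\m^3\oplus\m^3$ can be corrected by an element of $\m^2\overline\W$. The linear part of an element of $\E$ is a section of $E'(1)$. So the limit $E$ lies in the preimage of our pencil, and the two are equal since both have colength 2. Thus $\dim\Gamma_a=4$.

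The sheaf $E$ determines $F_a=E''$, and hence the zero set of $\det A$ in $\G$. Since $\alpha$ is general, $\det A$ is reduced. By Lemma 1, $E$ determines the orbit of $a$ up to finitely many choices. The family of limits has dimension $61-45+4=20$.

\section{The families $\D_8^j$}

Let $a\in\X_3$, with $a(H\ot p)=0$. Then $F=F_a$ is the cone with vertex $P$ over a stable bundle $G$ with $c_2=3$ on the plane of lines through $P$. We identify this plane with $\Pi$. The pairs $(P,G)$ form an irreducible family of dimension 12.

Put $S_k=S^kV_0^*$ and $G_k=H^0G(k)$. On $\p^3\setminus\Pi$, the sheaf $F$ is given by the graded module $\bigoplus G_k$, and $T_a=\bigoplus_{k\ge-1}H^1G(k)$. The first two terms of $T_a$ have dimensions 3 and 1, so the others vanish. Hence $\dim G_1=3$, $\dim G_2=9$ and $H^0F(2)=G_1\oplus G_2$. A general $G$ is the cokernel of a map $\oo(-3)\to\oo(-1)^3$. In that case $G_1$ generates the module, and $G_2=S_1\ot G_1$.

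\st{Lemma 3} \textit{Every $E\in\Gamma_a$ contains $\bigoplus_{k\ge3}G_k$. It is therefore determined by the 8-dimensional subspace $N=H^0E(2)$ of $G_1\oplus G_2$.}

\dm On $\Pi$, the Buchsbaum--Rim complex of $a^*$ resolves its kernel:
$$\cdots\to\oo(-5)^{\oplus}\to\oo(-4)^{\oplus}\to\Lambda^4W\ot\oo(-3)\to K_a|_\Pi\to0 .$$
For $k\ge3$ we have $H^1\oo_\Pi(k-4)=H^2\oo_\Pi(k-5)=0$. So $G_k$ is spanned by multiples of the syzygies given by Cramer's rule. These syzygies lift along any arc. Finally, $F/E$ has length 4.

\medskip
The same resolution on $\p^3$ shows that every $E'\in\bI_3$ satisfies $H^1E'(k)=0$ for $k\ge2$. In particular $h^0E'(2)=8$.

Let $j$ be the dimension of the projection $N_1$ of $N$ to $G_1$, and put $N_2=N\cap G_2$. Then $\dim N_2=8-j$ and $S_1N_1\subset N_2$. Two independent elements of $G_1$ have no linear syzygy, because $H^0G=0$. Hence $j\le2$, and there are three cases.

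\begin{itemize}
\item If $j=0$, then $N$ is a hyperplane of $G_2$. Let $\D_8^0$ be the closure of the family of all such subsheaves of cones.
\item If $j=2$, then $N_2=S_1N_1$, and $N$ is given by the pencil $N_1$ and a linear map $N_1\to G_2/N_2$. This makes $2+6$ parameters. Let $\D_8^2$ be the closure of this family.
\item If $j=1$, write $N=\C(s+s')\oplus N_2$ with $s\in G_1$ and $s'\in G_2$. The zero scheme $Z$ of $s$ is a local complete intersection of length 4, not contained in a line. The space $U=N_2/S_1s$ is a 4-dimensional subspace of $G_2/S_1s=H^0\I_Z(3)$. Besides $(Z,U)$, the sheaf $E$ depends on $P$, on the extension class defining $G$, and on $s'$ modulo $N_2$. This makes $3+3+2$ further parameters. Let $\D_8^1$ be the closure of the family in which $U$ is the space of cubics through $Z$ and two more points $o_1,o_2$, the six points being general.
\end{itemize}

Since $E$ determines $F$ and $F$ is simple, the $\D_8^j$ are three distinct irreducible varieties of dimension 20. For general members, the module $(G_1\oplus G_2)/N$ is the one stated in the Theorem. For $j=1$, its two summands are generated by the conics through $Z\cup\{o_1\}$ and $Z\cup\{o_2\}$.

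\subsection*{Three components of the boundary}

\st{Proposition 5} \textit{The varieties $\D_8^0$, $\D_8^1$ and $\D_8^2$ are contained in $\overline\bI_3$.}

\dm Fix $\Pi$ and $P$. Let $\theta_\lambda$ be the homothety which keeps $\alpha$ and multiplies the $e_i$ by $\lambda$. On $\p^3\setminus\Pi$, a section of $K_{a'}(2)$ is a $W$-valued polynomial $k_0+k_1+k_2$, with $k_i$ homogeneous of degree $i$. The corresponding section for $\theta_\lambda a'$ is $\lambda^2k_0+\lambda k_1+k_2$.

Over the set of instantons $a'$ with $\alpha\in\Y$, restriction to $\Pi$ is a map $\varrho:H^0E'(2)\to G_2$ between vector bundles of ranks 8 and 9. Its kernel is $H^0E'(1)$. Take $E'$ as in Lemma 2, with $h^0E'(1)=j\in\{1,2\}$. In suitable local frames,
$$\varrho=\begin{pmatrix}{\rm Id}_{8-j}&0\\0&\mu\end{pmatrix},$$
where $\mu$ is a $(j+1)\times j$ matrix of functions vanishing at $a'$.

A nearby instanton with $\mu=0$ again comes from four disjoint lines and an extension class in $\p^3$. For $j=1$ this gives at most $16+3=19$ moduli. For $j=2$ the lines lie on a quadric and the section moves in a pencil, which gives at most $13+3-1=15$ moduli. So $\{\mu=0\}$ has codimension at least $j(j+1)$.

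Let $\mu_0$ be any nonzero constant matrix. The locus $\{\mu\in\C\mu_0\}$ is defined by $j(j+1)-1$ equations. Hence there is an arc $a'(t)$ centred at $a'$ along which $\mu=\lambda(t)\mu_0$, with $\lambda\neq0$ and $\lambda(0)=0$. The arc $\theta_{\lambda(t)}a'(t)$ is centred at the cone over $G$, and we compute its limit.

The first $8-j$ vectors of the frame tend to a basis of $\varrho(H^0E'(2))\subset G_2$. Each of the other $j$ has a representative with $k_2=\lambda k'_2$. After applying $\theta_\lambda$ and dividing by $\lambda$, it tends to $k_1(0)+k'_2(0)$. By Lemma 3, the limit is therefore given by
\begin{equation}\label{N}
N=\varrho(H^0E'(2))\oplus\{s+\mu_0(s):s\in H^0E'(1)|_\Pi\}.
\end{equation}

For $j=2$, Lemma 2 (ii) and (\ref{N}) give the general point of $\D_8^2$.

For $j=1$, take $Z,o_1,o_2$ general and choose general lines $L_i$ through $o_i$. Let $Y$ be the union of the four transversals to $L_1$ and $L_2$ through the points of $Z$. These transversals are disjoint and lie on no quadric. Indeed, this condition is open, and it is nonempty because four general lines have two disjoint transversals. Every cubic surface containing $Y$ contains $L_1$ and $L_2$. So $U$ is the space of cubics through $Z,o_1,o_2$, and (\ref{N}) gives the general point of $\D_8^1$.

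Finally, if $H^0E'(1)=0$, the arc $\theta_ta'$ has limit $N={\rm im}\,\varrho$. The pairs $(\alpha,N)$ so obtained have an irreducible closure $\mathcal H$ in the $\p^8$-bundle of hyperplanes of $G_2$ over $\Y$. For general $G$, a hyperplane of $S_1\ot G_1$ is given by a $3\times3$ matrix. Let $\Delta$ be the hypersurface of singular matrices, that is, of hyperplanes containing some $S_1s$.

The arcs $a'(t)$ with $j=1$ show that $\mathcal H$ contains every hyperplane through the spaces $N_2$ just constructed. The cubics through $Z$ define a quintic del Pezzo surface, whose secant lines fill $\p^5$. Hence $\mathcal H\supset\Delta$.

On the other hand, for a general instanton $H^0E'(1)=0$ and the multiplication $H^1E'\ot V^*\to H^1E'(1)\simeq\C$ is a perfect pairing (\cite{GS}, see also \cite[\S1]{P1}). If $S_1s\subset{\rm im}\,\varrho$ with $s\neq0$, the image of $s$ under the injection $G_1\to H^1E'$ would be killed by $V^*$. So $\mathcal H\not\subset\Delta$, and $\mathcal H$ is the whole bundle. This gives $\D_8^0$.

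\subsection*{Quadratic relations}

It remains to exclude other components with $j=1$. We use a closed condition satisfied by instantons.

\st{Lemma 4} \textit{For general $E'\in\bI_3$, the kernel of $S^2H^0E'(2)\to H^0(S^2E')(4)$ has dimension at least 3.}

\dm By the previous proof, we may assume that $G$ is general and that $N={\rm im}\,\varrho$ is given by an invertible matrix $\nu$. A linear form on $S_2\ot G_1$ which kills $S_1N$ has all its contractions with $S_1$ proportional to $\nu$. As $\nu$ has rank greater than 1, the form is zero. So $N$ generates $\bigoplus_{k\ge3}G_k$. By induction on the degree, $H^0E'(2)$ generates $\bigoplus_k H^0E'(k)$.

We obtain a sequence $0\to M\to\oo^8\to E'(2)\to0$ with $H^1M(3)=H^2M(2)=H^3M(1)=0$. Tensoring the monad of $E'$ with $M(2)$ gives $H^2(M\ot E'(2))=0$. Since $H^1E'(2)=0$, it follows that $H^1(E'\ot E'(4))=0$. Hence $h^0(S^2E')(4)\le\chi((S^2E')(4))=105-72=33$, whereas $S^2H^0E'(2)$ has dimension 36.

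\medskip
For a space $U$ of plane cubics, let $\sigma$ and $\rho$ be the dimensions of the kernels of $S_1\ot U\to S_4$ and $S^2U\to S_6$.

\st{Lemma 5} \textit{If $E\in\Gamma_a$ has $j=1$, then $\sigma+\rho\ge3$.}

\dm Choose an arc with limit $E$ whose generic point satisfies Lemma 4. The module $H^0\E(2)$ is free of rank 8 and reduces to $N$. So the kernel of $S^2N\to\bigoplus_kH^0(S^2G)(k)$ has dimension at least 3. Write an element of this kernel as $c(s+s')^2+(s+s')n+q$, with $n\in N_2$ and $q\in S^2N_2$. Its terms of degrees 2 and 3 give $c=0$ and $n=0$. So the kernel lies in $S^2N_2$.

The subspace $S_1s\subset N_2$ induces a filtration of $S^2N_2$. On the graded pieces we find the maps $S^2S_1\to S_2$, $S_1\ot U\to S_4$ and $S^2U\to S_6$. The first is injective, and the lemma follows.

\st{Lemma 6} \textit{Consider the pairs $(Z,U)$ as in the case $j=1$, with $\sigma+\rho\ge3$. Outside a set of dimension at most 11, we have $U=H^0\I_{Z\cup Z'}(3)$, where $Z'$ has length 2 and is disjoint from $Z$.}

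\dm The schemes $Z$ depend on 8 parameters, and those with a trisecant line on at most 7. We fix $Z$ and show that the exceptional $U$ depend on at most 3 parameters, or at most 4 if $Z$ has a trisecant. Note that $h^0\I_Z(2)=2$ and $h^0\I_Z(3)=6$.

\textit{Suppose that $\rho\ge1$.} A quadratic relation has rank 4 or 3. By unique factorization, either $U=\langle l_1,l_2\rangle\cdot\langle q_1,q_2\rangle$ or $U\supset l\cdot\langle l_1,l_2\rangle^2$. Here $l,l_1,l_2$ are linear and the $q_i$ are quadratic. Let $o$ be the point $l_1=l_2=0$.

If $o\notin Z$, the second case is impossible, and in the first the $q_i$ span $H^0\I_Z(2)$. This gives 2 parameters. If $o\in Z$, then $(\I_Z:\I_o)$ has colength 3, since $Z$ is Gorenstein. So the $q_i$ lie in a fixed net, which gives 2 parameters in the first case. In the second case $l$ lies in the proper ideal $(\I_Z:\I_o^2)$, which gives at most $1+2$ parameters.

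\textit{Suppose that $U$ has a fixed component.} It is a line $l$, and the residual scheme of $Z$ with respect to $l$ has length 1 or 2. If the length is 2, then $l$ is a bisecant and determines $U$, so there is at most one parameter. If the length is 1, then $l$ is the unique trisecant, and there are 4 parameters.

\textit{Suppose that $\sigma\ge3$ and that $U$ has no fixed component.} The kernel $M$ of $U\ot\oo\to\oo(3)$ is a bundle of rank 3 with $c_1=-3$, $H^0M=0$ and $h^0M(1)\ge3$. The sections of $M(1)$ therefore span a subsheaf of rank 2 or 3.

If the rank is 2, the corresponding saturated subsheaf $M'\subset M$ strictly contains $\oo(-1)^2$ and has no section. So $c_1(M')=-1$, and the planes $M'_x\subset U$ describe a linear subspace of the Grassmannian. They have no common vector, so they are the planes of a 3-dimensional subspace of $U$. This subspace defines a linear map of $\Pi$, so it equals $qS_1$ with $q\in H^0\I_Z(2)$. There are $1+2$ parameters.

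If the rank is 3, then $M=\oo(-1)^3$. Hence $U=H^0\I_{Z^+}(3)$ for a scheme $Z^+\supset Z$ of length 6. The ideal $\I_Z$ has two generators at each point of $Z$. Its quotients of lengths 1 and 2 at such a point depend on at most 1 and 3 parameters respectively. So there are at most 3 parameters if the support of $\I_Z/\I_{Z^+}$ meets $Z$. The remaining case is the one in the statement.

\subsection*{Proof of parts (i) and (ii) of the Theorem}

Let $E$ be general in a boundary component, and suppose that its singular locus is finite. By Proposition 1, $E\in\Gamma_a$ for some $a\in\X^0$. Since $E$ is not an instanton, $a\in\X_1$. If $a\notin\X_3$, the component is $\D_2$ or $\D_4$, by Corollary 1 and Proposition 4. If $a\in\X_3$, Lemmas 3, 5 and 6 show that $E$ lies in some $\D_8^j$ or in a family of dimension at most $11+8=19$. The latter is impossible because the component has dimension 20. Together with Proposition 5, this proves (i).

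Now suppose that $E$ is singular along a curve, so that $c_2(E'')\le2$. If $c_2(E'')=2$, then $E''$ is stable: a section would give a destabilizing subsheaf $\I_C\subset E$ with $\deg C\le1$. So $c_3(E'')\le4$. If $c_2(E'')\le1$, then $c_3(E'')\le2$. Thus (ii) follows from (i).

\section{Some families singular along a curve}

For a tangent vector $\dot a$ to $\X$ at $a$, the map $\dot a^*$ induces a morphism $g:F_a\to T_a$. It vanishes if and only if the cokernel deforms flatly to first order. If $g$ is onto, then $t\T=t^2\T$ along any formal curve with tangent $\dot a$. So $t\T=0$, the generic fibre is an instanton, and by (\ref{lim}) the limit is $\ker g$. This computation of the limit applies equally to monads that are not written in self-dual form.

\subsection*{A line or a conic through two singular points}

For a line that avoids the singular points of $F$, kernels as in (iii)(a) were studied in \cite{IT}. They form another component of the moduli space of sheaves.

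\st{Proposition 6} \textit{The boundary has components of types (iii)(a) and (iii)(b).}

\dm Let $\Sigma$ be a line or a smooth conic, and let $\L=\oo_\Sigma(2)$, of degree 2 or 4. A surjection $H^*\to H^0\oo_\Sigma(1)$ gives a quotient $H^*\ot\oo(1)\to\L$ and a subspace $\Lambda=(H^0\L)^*$ of $H\ot V$, of dimension 3 or 5. These subspaces form one orbit of $GL(H)\times GL(V)$, of dimension 9 or 16. Let $\X_\Sigma$ be the scheme of those $a\in\X$ which kill $\Lambda$ and have maximal rank on the quotient. We first describe the forms $A$ whose kernel contains $\Lambda$.

\textit{The line.} Let $\Sigma=\{x=y=0\}$, and let $v_x,v_y,v_z,v_w$ be the basis of $V$ dual to the coordinates. Then $\Lambda$ is spanned by the tensors $(zh_1+wh_2)\ot(zv_z+wv_w)$. The solutions are
$$A_{ij}=q_{ij}\,x\wedge y\ \ (i,j\le2),\qquad A_{13}=w\wedge m+c_1\,x\wedge y,\qquad A_{23}=-z\wedge m+c_2\,x\wedge y,$$
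with $m\in\langle x,y\rangle$ and $A_{33}$ arbitrary. They form a space of dimension 13.

For example, take $A_{11}=A_{22}=0$, $A_{12}=x\wedge y$, $m=x$, $c_1=c_2=0$ and $A_{33}=c(x\wedge y+z\wedge w)$ with $c$ large. Then $A$ has rank 8, and $\det A=A_{12}(2A_{13}A_{23}-A_{12}A_{33})$ is reduced. The kernel of $A$ is spanned by $\Lambda$ and $c\,h_1\ot v_w+h_3\ot v_y$. The $2\times2$ minors show that its scheme-theoretic intersection with the Segre variety is the conic in $\p(\Lambda)$. This intersection is $\p(T_a)$, so $T_a=\L$.

\textit{The conic.} Let $\Sigma=\{f=0\}\subset\Pi$ and identify $H$ with $V_0$. Then $\Lambda$ is spanned by the $v\ot v$ with $f(v)=0$. For a general line $L\subset\Pi$, the form $A(L)$ kills both points of $L\cap\Sigma$, so it is a multiple of the square of the equation of $L$. Being linear in $L$, it vanishes. The remaining condition is $A(v\wedge p)(v,h)=f(v)l(h)$ for some $l\in V_0^*$. Its unique solution is
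$$A(v\wedge p)(h,h')=f(h,v)l(h')+f(h',v)l(h)-f(h,h')l(v).$$
So the solutions form a space of dimension 3. For general $l$, the determinant of this form is a nonzero multiple of $l(v)f(v)$. Here $\ker a=\Lambda$ meets the Segre variety in a hyperplane section of the Veronese surface, and again $T_a=\L$.

In both cases a general $a\in\X_\Sigma$ is admissible and has $T_a=\L$. On maps of maximal rank from $\C^9$ or $\C^7$ to $W$, the differential of $a\mapsto A$ has a kernel of dimension 36 or 35. So $\X_\Sigma$ is smooth of dimension 49 or 38.

\textit{The sheaf $F=F_a$.} Near a point of $\Sigma$, with local equations $x,y$, the complex reduces to $\oo\to\oo^4\to\oo$ with column $xu+yu'$. The sheaf $F$ is singular exactly where $x=y=\omega(u,u')=0$. By the formulas above, these points are the two zeros on $\Sigma$ of the binary form $(q_{ij})$, respectively of $l$. So $F$ is reflexive, with Chern classes $(0,3-\deg\Sigma,2)$.

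Let $Q$ be $F|_\Sigma$ modulo torsion. Let $J$ be the image of $a|_\Sigma$, a subbundle of rank 2 and degree $-\deg\Sigma$. The local form gives an exact sequence
$$0\to Q\to J^\perp/J\to\mathcal N_\Sigma^*\ot\L\to0,$$
so $\deg Q=-2$. The preimage of $Q$ in $W\ot\oo_\Sigma$ has degree $-3$ or $-4$ and has no summand of positive degree. So the summands of $Q$ have degree at least $-3$ or $-4$, hence at most 1 or 2. It follows that ${\rm Hom}(F,\L)$ has dimension 8 or 12, and that its general element is onto.

\textit{Deformation.} Every first order deformation of the quotient $H^*\ot\oo(1)\to\L$ is induced by $GL(H)\times GL(V)$, because ${\rm Ext}^1(\L,\L)=H^0\mathcal N_\Sigma$. So the kernel of $\dot a\mapsto g$ has dimension at most $49+9=58$, respectively $38+16=54$. Now
$$58+8=54+12=66\le\dim_a\X .$$
Hence $\X$ is smooth at $a$ and $\dot a\mapsto g$ is onto. The kernel $E$ of any surjection $g:F\to\L$ is therefore a limit of instantons.

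For the line, $F$ and $E$ are $\mu$-stable. The pair $(F,\Sigma)$ determines the zero set of $\det A$. By Lemma 1, the family of sheaves $E$ has dimension at least $58-45+7=20$.

For the conic, $F$ has a unique section $s$, which vanishes on a line $L$. We have $g(s)\ne0$, because $\ker(Q\to\L)$ has negative degree. So the only saturated rank 1 subsheaf of slope 0 in $E$ is $\I_\Sigma s$. Since $\deg\Sigma>3/2$, the sheaf $E$ is stable. An endomorphism of $F$ which kills $s$ factors through $\I_L$, and ${\rm Hom}(\I_L,F)=H^0F$. Thus $\dim{\rm Aut}\,F=2$. Finally, $E$ determines $\Sigma$ and the two points $l=0$ on it. The family has dimension at least $8+2+12-2=20$.

\subsection*{A triple line}

\st{Proposition 7} \textit{The boundary has a component of type (iii)(c).}

\dm Let $L=\{x=y=0\}$. A map $\I_L^{\oplus2}\to\oo_L(3)$ has the form $xr_1+yr_2\mapsto\phi_1r_1+\phi_2r_2$, where $\phi_1$ and $\phi_2$ are rows of two quartics in $z,w$. Let $\Phi$ be the 20-dimensional space of such pairs $\phi$. For general $\phi$, the kernel meets each constant subsheaf $\oo\subset\oo^2$ in the ideal of a curve of degree 2, so it is stable. It determines $L$, and $\phi$ up to $GL_2$. The family thus has dimension $4+20-4=20$. We must show that it lies in $\overline\bI_3$.

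Put
$$I=\begin{pmatrix}-z&0\\w&-z\\0&w\end{pmatrix},\qquad\xi=(w^2,zw,z^2),$$
so that the columns of $I$ generate the syzygies of $\xi$. Let $B_1,B_2$ be $3\times3$ matrices of linear forms in $z,w$ with $\xi[B_1,B_2]=0$. Then $[B_1,B_2]=IJ$ for a unique $J$. We get a complex $\oo(-1)^3\to\oo^8\to\oo(1)^3$ of ADHM type, with maps
$$\begin{pmatrix}-y+tB_2\\x-tB_1\\t^2J\end{pmatrix}\qquad{\rm and}\qquad(x-tB_1,\ y-tB_2,\ I).$$
At $t=0$ its middle cohomology is $\I_L^{\oplus2}$ and its cokernel is $\oo_L(3)$. The map $g$ is given by $\phi_i=\xi B_iI$. So it suffices to realize a general $\phi$ by matrices for which the complex is an instanton when $t\neq0$.

One solution is
$$B_1=\begin{pmatrix}0&w&-2z\\0&0&4w\\0&0&0\end{pmatrix},\quad
B_2=\begin{pmatrix}0&0&0\\-4z&0&0\\2w&-z&0\end{pmatrix},\quad
J=\begin{pmatrix}8w&-2z&0\\0&-2w&8z\end{pmatrix}.$$
It gives $\phi^0_1=w^3(w,z)$ and $\phi^0_2=z^3(w,z)$. These have no common zero, so the second map is onto for $t\ne0$. For $(z,w)\neq0$, the kernel of $J$ is spanned by ${}^t(z^2,4zw,w^2)$. This vector is never killed by both of the nilpotent matrices $B_i$. So the first map is injective at every point, and we have an instanton.

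The linear map $B\mapsto\xi BI$ is onto. Given $\phi$, choose lifts $B'_i$ of the $\phi_i$ and put $B_i=B'_i+IC_i$, with $C_i$ constant. Then
$$\xi[B_1,B_2]=\xi[B'_1,B'_2]+\phi_1C_2-\phi_2C_1 .$$
Near $\phi^0$ the four quartics of $\phi$ are independent. So the equation $\xi[B_1,B_2]=0$ has a solution $(C_1,C_2)$, necessarily unique, if and only if the three entries of $\xi[B'_1,B'_2]$ lie in their span. These three conditions do not depend on the lifts. They define a germ $\Phi'$ at $\phi^0$ of dimension at least 17, all of whose points give instantons.

We intersect $\Phi'$ with the $GL_2$-orbit of $\phi^0$. On this orbit $\phi_1=w^3(l,l')$ and $\phi_2=z^3(l,l')$, where $l=g_1w+g_2z$ and $l'=g_3w+g_4z$. With $\tau=g_1+g_4$, we can take
$$B'_1=w\begin{pmatrix}0&g_1&g_3\\0&g_2&\tau\\0&0&g_2\end{pmatrix},\qquad
B'_2=\begin{pmatrix}0&0&0\\0&0&0\\-\tau w-g_2z&-g_4z&g_3z\end{pmatrix}.$$
The conditions say that the coefficient of $z^2w^2$ in $\xi[B'_1,B'_2]$ vanishes. This coefficient is $\tau\cdot(-2g_2,\ g_1-g_4,\ 2g_3)$. Near the identity it vanishes only on scalar matrices. So the fibre of $\Phi'\times GL_2\to\Phi$ has dimension 1 at $(\phi^0,{\rm Id})$, and this map is dominant.

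\subsection*{Counting the components}

Part (i) gives five components, and Propositions 6 and 7 give three more. The line and the twisted cubic \cite{GS} and the conic \cite{P1} bring the total to eleven. These are distinguished by the singular locus and by the Chern classes of the bidual. The twelfth is the plane cubic announced in \cite[Remarque 7]{P1}. We include a proof along the lines indicated there.

Take $A=\sum_{i=1}^4l_i^2\ot p_i$, with the $l_i\in H^*$ general and the $p_i$ general decomposable 2-forms. This is an instanton. Its jumping lines through $P$ form a general plane section of Cayley's cubic surface, hence a smooth cubic. Let $w$ be the equation of $\Pi$. Split $W=H\oplus\C^2\oplus H^*$, with first summand $a(H\ot p)$. The monad takes the following form at $t=1$, with the $a_i$ and $b_i$ independent of $w$:
$$\begin{pmatrix}w+ta_1\\ta_2\\a_3\end{pmatrix},\qquad(-a_3,\ b_2,\ w+tb_1),\qquad a_3a_1=b_2a_2+b_1a_3 .$$
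Here $a_3$ is symmetric and $b_i$ is adjoint to $a_i$. For $t\ne0$ this is a projective transform of the same instanton.

At a point of $\Pi$, the common kernel of $a_2$ and $a_3$ is stable under $a_1$. It is zero, since an eigenvector would make $a$ degenerate at some point of $\p^3$. So the second map is still onto at $t=0$. The limit $E$ is the kernel of a surjection from $\oo^2$ to a line bundle of degree 6 on the smooth cubic $w=\det a_3=0$. It is stable and has homological dimension 1.

The general sheaf of a boundary component through $E$ also has homological dimension at most 1. It is therefore none of the sheaves in (i), so it is singular along a curve of degree at most 3. This curve specializes to a smooth plane cubic, so it is itself a smooth plane cubic. This gives a twelfth component and completes the proof of the Theorem.

\begin{thebibliography}{JMT2}

\bibitem[Ba]{Ba} \textit{W. Barth}: Some properties of stable rank-2 vector bundles on $\p_n$, Math. Ann. 226 (1977).

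\bibitem[C]{C} \textit{X. Chen}: Point singularities and bubbling in degenerations of rank-two bundles on threefolds, arXiv:2606.25110 (2026).

\bibitem[CO]{CO} \textit{L. Costa and G. Ottaviani}: Nondegenerate multidimensional matrices and instanton bundles, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[ES]{ES} \textit{G. Ellingsrud and S. A. Str\o mme}: Stable rank-2 vector bundles on $\p^3$ with $c_1=0$ and $c_2=3$, Math. Ann. 255 (1981).

\bibitem[GS]{GS} \textit{L. Gruson and M. Skiti}: 3-instantons et r\'eseaux de quadriques, Math. Ann. 298 (1994).

\bibitem[Ha1]{Ha1} \textit{R. Hartshorne}: Stable vector bundles of rank 2 on $\p^3$, Math. Ann. 238 (1978).

\bibitem[Ha2]{Ha2} \textit{R. Hartshorne}: Stable reflexive sheaves, Math. Ann. 254 (1980).

\bibitem[IT]{IT} \textit{A. N. Ivanov and A. S. Tikhomirov}: Semistable rank 2 sheaves with singularities of mixed dimension on $\p^3$, arXiv:1703.04851.

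\bibitem[JMT1]{JMT1} \textit{M. Jardim, D. Markushevich and A. S. Tikhomirov}: New divisors in the boundary of the instanton moduli space, Mosc. Math. J. 18 (2018), arXiv:1501.00736.

\bibitem[JMT2]{JMT2} \textit{M. Jardim, D. Markushevich and A. S. Tikhomirov}: Two infinite series of moduli spaces of rank 2 sheaves on $\p^3$, Ann. Mat. Pura Appl. 196 (2017), arXiv:1604.01605.

\bibitem[NT]{NT} \textit{M. S. Narasimhan and G. Trautmann}: Compactification of $M_{\p^3}(0,2)$ and Poncelet pairs of conics, Pacific J. Math. 145 (1990).

\bibitem[OSS]{OSS} \textit{C. Okonek, M. Schneider and H. Spindler}: Vector bundles on complex projective spaces, Birkh\"auser (1980).

\bibitem[P1]{P1} \textit{N. Perrin}: Deux composantes du bord de $\bI_3$, Bull. Soc. Math. France 130 (2002). Numbering as in arXiv:math/9901011.

\bibitem[P2]{P2} \textit{N. Perrin}: D\'eformations de fibr\'es vectoriels sur les vari\'et\'es de dimension 3, arXiv:math/0112199.

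\end{thebibliography}
\end{document}
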